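\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}{Question}
\theoremstyle{definition}
\newtheorem{Comment}[Theorem]{Comment}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Hopf}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ut}{\widetilde{U_q(\g)}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
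\newcommand{\Flip}{\mathrm{Flip}}
\newcommand{\rev}{\mathrm{rev}}

\begin{document}

\title{Which quantum groups have a half-twist?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A half-ribbon element of a quasi-triangular Hopf algebra is an element $t$ such that $R=(t^{-1}\otimes t^{-1})\Delta(t)$ and $t^{-2}$ is a ribbon element. Snyder and Tingley showed that $U_q(\g)$ has one, and asked which other Hopf algebras do. We answer this in three settings. We find all half-ribbon elements of $U_q(\g)$, and the ribbon elements they produce, for every simple $\g$, over any field, and for every $q$ with $q_i^2\neq 1$. We show that a classical $r$-matrix on an arbitrary complex affine algebraic group has a half-ribbon quantization exactly when some group element $w$, with $w^2$ central and $w^4=1$, conjugates $r$ to $r_{21}$. Finally, we prove that a finite dimensional factorizable Hopf algebra over any field has a half-ribbon element if and only if it is commutative and $R=R_{21}$.
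\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A ribbon Hopf algebra $(\Hopf,R,v)$ assigns a linear map to every tangle of ribbons labeled by its representations. The element $R$ accounts for crossings, and $v$ for twists through a full turn. Sometimes both can be written in terms of a single element $t$:
\begin{equation}\label{intro}
R=(t^{-1}\otimes t^{-1})\Delta(t),\qquad v=t^{-2}.
\end{equation}
Snyder and Tingley call such a $t$ a half-ribbon element, and use it to extend the tangle functor to ribbons twisted through half a turn \cite[Theorem 4.11]{ST}.

Their main theorem \cite[Theorem 5.2]{ST} supplies the examples. For $\g$ simple and $q$ an indeterminate, the quantum Weyl group element $X$ of Kirillov--Reshetikhin \cite{KR} and Levendorskii--Soibelman \cite{LS} is a half-ribbon element in a completion of $U_q(\g)$. The ribbon element $X^{-2}$ need not be the standard one, $C$. They work out which ribbon elements have the form $t^{-2}$ for $\fsl_2$, $\fsl_3$ and $\fsl_4$, and leave general $\g$ open. They also ask which ribbon Hopf algebras have half-ribbon elements, and single out the finite dimensional case \cite[Question 1]{ST}.

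Half-twists have since been used for stated skein algebras by Ha\"ioun \cite{H} and L\^e--Sikora \cite{LeS}, given a categorical form by Enriquez \cite{E}, and related to $K$-matrices by Appel--Vlaar \cite{AV}. Tingley \cite{Ti} found a bar-linear substitute for Kac--Moody algebras. To our knowledge the classification questions have remained open. In this paper we settle them for three classes of Hopf algebras.

$\bullet$ \emph{The algebras $U_q(\g)$.} In Section \ref{DJ} we find every half-ribbon element, for every simple $\g$. We work over any field and assume only that $q_i^2\ne1$ for all $i$, so roots of unity are allowed (Theorem \ref{DJthm}). For generic $q$ the answer is that a ribbon element has the form $t^{-2}$ if and only if none of its Frobenius--Schur indicators is $-1$. In particular, $C$ has this form exactly when $\g$ has no irreducible symplectic representation.

$\bullet$ \emph{Quantizations of arbitrary classical $r$-matrices.} Let $r$ be a quasi-triangular structure on a complex affine algebraic group $G$, which need not be reductive or connected. In Section \ref{formal} we show that $(G,r)$ has a half-ribbon quantization if and only if $\Ad_w r=r_{21}$ for some $w\in G$ with $w^2$ central and $w^4=1$ (Theorem \ref{EKthm}). In that case
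\begin{equation}\label{introEK}
t=w\,e^{\hbar c/4},
\end{equation}
where $c$ is the Casimir element, is a half-ribbon element of the Etingof--Kazhdan quantization. For simple $\g$ the condition is a symmetry of the Belavin--Drinfeld data. It holds, for instance, for the Cremmer--Gervais $r$-matrices.

$\bullet$ \emph{Finite dimensional factorizable Hopf algebras.} These include all Drinfeld doubles, and the ribbon ones are those whose representation categories are modular. In Section \ref{finite} we prove that the first equation in \eqref{intro} already forces such an algebra to be commutative, with $R=R_{21}$, and that these two conditions are sufficient (Theorem \ref{fdthm}). Nothing is assumed about semisimplicity or the characteristic. Factorizability cannot be dropped: we show that every finite dimensional ribbon Hopf algebra is a Hopf subalgebra of a finite dimensional half-ribbon one.

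The three sections are independent of each other. The last section records the cases we do not decide.

\section{Conventions}

The following notation is used throughout. Standard facts about quasi-triangular Hopf algebras can be found in \cite[Section 4.2]{CP}. Numbered statements of \cite{ST} refer to the arXiv version.

$\bullet$ $k$ is a field and $(\Hopf,R)$ is a quasi-triangular Hopf algebra, possibly topological. We omit summation signs in $\Delta(x)=x_1\otimes x_2$ and $R=R^1\otimes R^2$. The axioms are
\[
R\Delta(x)=\Delta^{op}(x)R,\quad (\Delta\otimes\id)R=R_{13}R_{23},\quad (\id\otimes\Delta)R=R_{13}R_{12}.
\]
They imply $(S\otimes\id)R=R^{-1}$ and $(S\otimes S)R=R$, and they also hold for $R_{21}^{-1}$.

$\bullet$ $\cM=R_{21}R$ and $u=S(R^2)R^1$. One has $S^2(x)=uxu^{-1}=S(u)^{-1}xS(u)$ and $\Delta(u^{-1})=\cM(u^{-1}\otimes u^{-1})$.

$\bullet$ A ribbon element is an invertible central $v$ with $S(v)=v$ and $\Delta(v)=(v\otimes v)\cM^{-1}$. The other usual axioms follow, since $v^{-1}u$ is then grouplike. If $v$ is one ribbon element, the others are the $sv$ with $s$ central, grouplike and of square $1$.

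$\bullet$ When $\g$ is simple, $\alpha_i$ and $\omega_i$ $(i\in I)$ are the simple roots and fundamental weights, $Q\subset P$ are the root and weight lattices, $Q_+=\sum\bz_{\geq0}\alpha_i$, and $\rho^\vee$ is half the sum of the positive coroots. Short roots have $(\alpha,\alpha)=2$, and $q_i=q^{(\alpha_i,\alpha_i)/2}$.

$\bullet$ $w_0$ is the longest element of the Weyl group. We write $\theta$ for $-w_0$, and for the permutation of $I$ that it induces.

\section{Background}

In this section we isolate the first half of \eqref{intro}, and collect the results that we quote.

\subsection{Half-twist elements}

\begin{Definition}
A half-twist element of $(\Hopf,R)$ is an invertible $t$ with $\Delta(t)=(t\otimes t)R$. It is a half-ribbon element if, in addition, $t^{-2}$ is a ribbon element.
\end{Definition}

\begin{Lemma}[{compare \cite[Propositions 4.2, 4.3 and 5.13]{ST}}]\label{basic}
Let $t$ be a half-twist element. Then $\varepsilon(t)=1$ and
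\begin{equation}\label{flip}
R(t\otimes t)=(t\otimes t)R_{21}.
\end{equation}
The half-twist elements are exactly the products $gt$ with $g$ grouplike.
\end{Lemma}

\begin{proof}
Applying $\varepsilon\otimes\id$ to the definition gives $\varepsilon(t)=1$. The left side of \eqref{flip} is $R\Delta(t)R^{-1}$ and the right side is $\Delta^{op}(t)$. The last claim holds because $\Delta(gt)=\Delta(g)(t\otimes t)R$ for every $g$.
\end{proof}

\subsection{Specializations of $U_q(\g)$}\label{special}

Let $\g$ be simple. Choose $N>0$ with $N(P,P)\subset 2\bz$, put $\cA=\bz[q^{\pm1/N}]$, and fix a homomorphism $\cA\to k$. A representation of $U_q(\g)$ will mean a finite dimensional $P$-graded module over Lusztig's divided power form, specialized to $k$ \cite[Chapter 31]{L}. As in \cite{ST},
\[
\Delta(E_i)=E_i\otimes K_i+1\otimes E_i,\qquad \Delta(F_i)=F_i\otimes1+K_i^{-1}\otimes F_i,
\]
where $K_i$ acts on vectors of weight $\mu$ by $q^{(\alpha_i,\mu)}$. The completion $\Ut$ is the algebra of natural linear operators on representations, and $\Delta(x)$ is the action of $x$ on tensor products. For $k=\bc(q^{1/N})$, which we call the generic case, this is the completion used in \cite{ST}.

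For $a\in\Hom(P,k^\times)$, let $K_a\in\Ut$ multiply vectors of weight $\mu$ by $a(\mu)$. It is grouplike, and it is central if and only if $a$ is trivial on $Q$.

For dominant $\lambda$, let $V_\lambda$ be the Weyl module generated by a highest weight vector $v_\lambda$ of weight $\lambda$, and $V^-_\lambda$ the one generated by a lowest weight vector $v_\lambda^-$ of weight $-\lambda$. Both come from free $\cA$-modules. There is a module map $\iota:V_{\lambda+\mu}\to V_\lambda\otimes V_\mu$ sending $v_{\lambda+\mu}$ to $v_\lambda\otimes v_\mu$.

Let $U^-_\beta$ be the part of weight $-\beta$ of the algebra generated by the divided powers $F_i^{(n)}$. For fixed $\beta$, the map $f\mapsto fv_\lambda$ is a bijection from $U^-_\beta$ to the $\lambda-\beta$ weight space of $V_\lambda$ once $\lambda$ is sufficiently dominant. For $f\in U^-_\beta$ we have
\begin{equation}\label{cop}
f(v_\lambda\otimes v_\mu)=\sum_{\gamma+\delta=\beta}q^{-(\delta,\lambda)}\,\Delta_{\gamma,\delta}(f)\,(v_\lambda\otimes v_\mu),
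\end{equation}
where $\Delta_{\gamma,\delta}(f)\in U^-_\gamma\otimes U^-_\delta$ is a component of $\Delta(f)$ with its factors $K_i^{-1}$ removed. The extreme components are $f\otimes1$ and $1\otimes f$. Call $f$ \emph{primitive} if all the others vanish.

\begin{Proposition}[Lusztig]\label{lusztig}
The following hold over any $k$.
\begin{enumerate}
\item\label{gen} Every weight vector in a representation $V$ is the image of $v_\lambda\otimes v_\mu^-$ under a module map $V_\lambda\otimes V_\mu^-\to V$, for some $\lambda$ and $\mu$.
\item\label{prim} If $\beta\neq0$ and $U^-_\beta$ contains a nonzero primitive element, then $\beta$ is a root.
\end{enumerate}
\end{Proposition}

\begin{proof}
Part \eqref{gen} is \cite[23.3.10 and 31.2.7]{L}. For part \eqref{prim}, recall that the ordered monomials $\prod_j F_{\beta_j}^{(n_j)}$ in the root vectors form an $\cA$-basis \cite[Theorem 6.7]{L90}. They are orthogonal for Lusztig's form, with self-pairings $\prod_j\prod_{s=1}^{n_j}(1-q^{-s(\beta_j,\beta_j)})^{-1}$ \cite[38.2.3 and 1.4.4]{L}. So, up to units of $\cA$, the dual basis consists of the ordered monomials in the elements $(1-q^{-(\beta_j,\beta_j)})F_{\beta_j}$. Multiplication is adjoint to the maps $\Delta_{\gamma,\delta}$, up to units and the order of the factors. Hence, if $\sum n_j\geq2$, the coefficient of $\prod_j F_{\beta_j}^{(n_j)}$ in $f$ is an $\cA$-linear function of some $\Delta_{\gamma,\delta}(f)$ with $\gamma,\delta\neq0$. This persists after specialization. Thus only single root vectors can occur in a primitive element.
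\end{proof}

The standard $R$-matrix is a sum $\sum_{\gamma\in Q_+}R_\gamma$, where $R_\gamma$ shifts the weights of the two factors by $(\gamma,-\gamma)$. The term $R_{\alpha_i}$ is $(q_i-q_i^{-1})E_i\otimes F_i$ times an invertible diagonal operator. The element $X$ is Lusztig's braid group operator $T_{w_0}$, followed by multiplication by $q^{(\mu,\mu)/2+(\mu,\rho)}$ on each weight space $\mu$, where $\rho=\sum\omega_i$ \cite[Section 3.3]{ST}.

\begin{Theorem}[{\cite[Lemma 3.10 and Theorem 5.2]{ST}}]\label{X}
$X$ is a half-ribbon element of $(\Ut,R)$. The standard ribbon element is $C=K_{\phi_0}X^{-2}$, where $\phi_0(\lambda)=(-1)^{\langle\lambda,2\rho^\vee\rangle}$.
\end{Theorem}

This is proved in \cite{ST} in the generic case, and it specializes. Indeed, $X^{\pm1}$ and $R^{\pm1}$ are defined over $\cA$, and each assertion is an equality of natural operators in one or more variables. By Proposition \ref{lusztig}\eqref{gen} such an equality can be tested on the modules $V_\lambda\otimes V_\mu^-$, which come from free $\cA$-modules.

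\subsection{The Etingof--Kazhdan twist}\label{EKsec}

Now let $G$ be any complex affine algebraic group, with Lie algebra $\g$. A \emph{quasi-triangular structure} on $G$ is a solution $r\in\g\otimes\g$ of the classical Yang--Baxter equation such that $\Omega=r+r_{21}$ is $G$-invariant. The algebra $\cO(G)^*$ has a coproduct $\Delta_0$ with values in $\cO(G\times G)^*$. Its grouplike elements form $G$ and its primitive elements form $\g$. The image $c\in U(\g)$ of $\Omega$ under multiplication is central in $\cO(G)^*$, and
\begin{equation}\label{casimir}
\Delta_0(c)=c\otimes1+1\otimes c+2\Omega .
\end{equation}

\begin{Definition}
A quantization of $(G,r)$ is a topological Hopf algebra $\cO(G)^*[[\hbar]]$, dual to a formal Hopf algebra deformation of $\cO(G)$, together with an $R$-matrix of the form $1+\hbar r+O(\hbar^2)$.
\end{Definition}

We recall the construction of \cite[Sections 1--3, 5 and 6]{EK}. The spans $\g_+$ and $\g_-$ of the first and second legs of $r$ are Lie subalgebras, and $r$ puts them in duality. This makes $\fd=\g_+\oplus\g_-$ a Manin triple, and the sum of the inclusions is a Lie algebra map $\pi:\fd\to\g$. Let $\Omega^\fd$ be the Casimir tensor of $\fd$. Modules over $\fd$ form a braided category over $\bc[[\hbar]]$, with braiding $\Flip\circ e^{\hbar\Omega^\fd/2}$ and associativity $\Phi(\hbar\Omega^\fd_{12},\hbar\Omega^\fd_{23})$. We take $\Phi$ to be the Knizhnik--Zamolodchikov associator, which satisfies $\Phi(y,x)=\Phi(x,y)^{-1}$ \cite{D}. Let
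\[
b_{V_1,V_2,V_3,V_4}:(V_1\otimes V_2)\otimes(V_3\otimes V_4)\to(V_1\otimes V_3)\otimes(V_2\otimes V_4)
\]
be the morphism which rebrackets, applies the braiding to $V_2\otimes V_3$, and rebrackets again.

Let $M_\pm$ be the $\fd$-module induced from the trivial $\g_\pm$-module, with generator $1_\pm$. Then $M_+\otimes M_-$ is freely generated over $U(\fd)$ by $1_+\otimes1_-$. So there is a unique $J_\fd\in U(\fd)^{\otimes2}[[\hbar]]$ with
\begin{equation}\label{Jdef}
J_\fd\cdot\big((1_+\otimes1_-)\otimes(1_+\otimes1_-)\big)=b(1_+\otimes1_+\otimes1_-\otimes1_-).
\end{equation}
Put $J=J(r)=(\pi\otimes\pi)J_\fd$. Etingof and Kazhdan show that $J$ trivializes $\Phi(\hbar\Omega_{12},\hbar\Omega_{23})$, and that $J=1+\hbar r/2+O(\hbar^2)$. Since $\Omega$ is $G$-invariant, it follows that
\begin{equation}\label{EKstructure}
\Delta(x)=J^{-1}\Delta_0(x)J,\qquad R=J_{21}^{-1}e^{\hbar\Omega/2}J
\end{equation}
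define a quantization of $(G,r)$, which we denote $U_\hbar(G,r)$. Its product is undeformed, and its antipode is the undeformed one followed by an inner automorphism. The construction is natural under isomorphisms, so $J(\Ad_wr)=(w\otimes w)J(r)(w\otimes w)^{-1}$ for $w\in G$.

\subsection{Finite dimensional Hopf algebras}

Let $(\Hopf,R)$ be finite dimensional. The spans $\Hopf_+$ and $\Hopf_-$ of the first and second legs of $R$ are Hopf subalgebras of equal dimension, and $\Hopf$ is called \emph{minimal} if $\Hopf=\Hopf_+\Hopf_-$ \cite{Ra}. It is \emph{factorizable} if $\alpha\mapsto(\alpha\otimes\id)\cM$ is a bijection $\Hopf^*\to\Hopf$. The image of this map lies in $\Hopf_+\Hopf_-$, so factorizable implies minimal.

\begin{Theorem}\label{facts}
Let $H$ be a finite dimensional Hopf algebra over $k$.
\begin{enumerate}
\item\label{NZ} {\rm(Nichols--Zoeller, see \cite[Chapter 3]{M})} $H$ is free over each Hopf subalgebra.
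\item\label{Sk} {\rm(Skryabin \cite[Proposition 3.7 and Theorem 6.1]{Sk})} Let $B\subset H$ be a subalgebra with $\Delta(B)\subset H\otimes B$. Then $0$ and $B$ are the only ideals $B'$ of $B$ with $\Delta(B')\subset H\otimes B'$.
\item\label{Heis} {\rm(see \cite[Section 9.4]{M})} Let $H^*$ act on itself by left multiplication, and let $H$ act on $H^*$ by $(x\cdot\alpha)(y)=\alpha(yx)$. Then composition of operators is a bijection $H^*\otimes H\to\End_k(H^*)$.
\end{enumerate}
\end{Theorem}

\section{Half-ribbon elements for $U_q(\g)$}\label{DJ}

We keep the setting of Section \ref{special}, and assume throughout this section that
\begin{equation}\label{q}
q_i^2\neq1\ \text{ in $k$, for all } i\in I.
\end{equation}
By Lemma \ref{basic}, the main task is to find the grouplike elements of $\Ut$.

\subsection{Grouplike elements}

\begin{Lemma}\label{lines}
Let $k'\supset k$ be a field. Suppose that vectors $x_\lambda\in V_\lambda\otimes k'$ are given for all dominant $\lambda$, that $\iota(x_{\lambda+\mu})=x_\lambda\otimes x_\mu$, and that $v_\lambda$ has nonzero coefficient in $x_\lambda$. Then $x_\lambda\in k'v_\lambda$ for all $\lambda$. The same holds for $V^-_\lambda$ and $v^-_\lambda$.
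\end{Lemma}

\begin{proof}
The coefficient of $v_\lambda$ is multiplicative in $\lambda$, so we may rescale and assume that it is always $1$. Suppose the claim fails. Choose $\beta\neq0$ of least height such that the component $y_\lambda$ of $x_\lambda$ of weight $\lambda-\beta$ is nonzero for some $\lambda$. By minimality,
\[
\iota(y_{\lambda+\mu})=y_\lambda\otimes v_\mu+v_\lambda\otimes y_\mu .
\]
In particular $y_\lambda\neq0$ for all sufficiently dominant $\lambda$. For such $\lambda$, write $y_\lambda=f_\lambda v_\lambda$ with $f_\lambda\in U^-_\beta\otimes k'$. Take $\mu=\lambda$ and compare with \eqref{cop}. We find that $f_{2\lambda}$ is primitive, and that
\[
f_{2\lambda}=f_\lambda=q^{-(\beta,\lambda)}f_{2\lambda}.
\]
By Proposition \ref{lusztig}\eqref{prim}, $\beta$ is a root. Also $q^{(\beta,\lambda)}=1$ for all sufficiently dominant $\lambda$, and these generate $P$. Thus $q^{(\beta,\beta)}=1$, contrary to \eqref{q}. For $V_\lambda^-$, exchange $E_i$ with $F_i$ and reverse the tensor factors.
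\end{proof}

\begin{Proposition}\label{grouplike}
Every grouplike element of $\Ut$ is $K_a$ for some $a\in\Hom(P,k^\times)$.
\end{Proposition}

\begin{proof}
Let $g$ be grouplike. Adjoin indeterminates to form $k'=k(z_i:i\in I)$, and let $z$ be the character of $P$ with $z(\omega_i)=z_i$. The vectors $x_\lambda=g^{-1}K_zg\,v_\lambda$ satisfy $\iota(x_{\lambda+\mu})=x_\lambda\otimes x_\mu$. The coefficient of $v_\lambda$ in $x_\lambda$ is a Laurent polynomial in the $z_i$ with value $1$ at $z=1$, so it is nonzero. By Lemma \ref{lines}, $gv_\lambda$ is an eigenvector of $K_z$, that is, a weight vector. So is $gv^-_\lambda$. By Proposition \ref{lusztig}\eqref{gen}, $g$ takes every weight vector $m$ to a weight vector.

Applying this in direct sums shows that the weight of $gm$ depends only on the weight $\mu$ of $m$. Call it $\sigma(\mu)$. Since $g$ is grouplike and invertible, $\sigma$ is an automorphism of $P$. Now $g\otimes g$ commutes with $R$, so it conjugates $R_\gamma$ to the component of $R$ which shifts weights by $(\sigma\gamma,-\sigma\gamma)$. By \eqref{q}, $R_{\alpha_i}\neq0$. Hence $\sigma(Q_+)\subset Q_+$. Thus $\sigma$ permutes the weights of $V_\lambda$ and preserves their order. It must fix the highest one, so $\sigma=\id$.

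It follows that $v_\lambda$ and $v_\mu^-$ are eigenvectors of $g$, and then so is every weight vector. Using direct sums again, the eigenvalue depends only on the weight. It is multiplicative because $g$ is grouplike.
\end{proof}

\begin{Comment}
Proposition \ref{grouplike} describes the characters of the quantized function algebra. For generic $q$, and for suitable complex roots of unity of odd order, this description belongs to the known representation theory of that algebra \cite{Jo,DL}. The generic $\fsl_2$ case is \cite[Lemma 5.16]{ST}. We gave a direct proof in order to cover everything allowed by \eqref{q}.
\end{Comment}

\subsection{The classification}

\begin{Theorem}\label{DJthm}
Let $\g$ be simple, let $k$ be any field, and assume \eqref{q}.
\begin{enumerate}
\item The ribbon elements of $\Ut$ are the elements $K_\phi X^{-2}$, where $\phi:P\to\{\pm1\}\subset k^\times$ is a character trivial on $Q$.
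\item The half-twist elements are the elements $K_aX$ with $a\in\Hom(P,k^\times)$. Such an element is half-ribbon if and only if the character $\phi(\mu)=a(\mu-\theta\mu)$ is trivial on $Q$ and has values $\pm1$. Then $(K_aX)^{-2}=K_\phi X^{-2}$.
\item A ribbon element $K_\phi X^{-2}$ equals $t^{-2}$ for a half-ribbon element $t$ if and only if $\phi(\omega_i)=1$ whenever $\theta(i)=i$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Part (1) and the first claim of (2) follow from Theorem \ref{X}, Lemma \ref{basic} and Proposition \ref{grouplike}. Since $X$ moves weight $\mu$ to weight $-\theta\mu$, the operator $(K_aX)^2$ acts on weight $\mu$ as $a(\mu-\theta\mu)X^2$. This gives the rest of (2), and the necessity in (3).

Conversely, let $\phi$ satisfy the condition in (3). Choose one node $i$ from each two-element orbit of $\theta$, and put $a(\omega_i)=\phi(\omega_i)$. Let $a$ be $1$ on all other fundamental weights. Since $\omega_i+\omega_{\theta(i)}=\omega_i-w_0\omega_i$ lies in $Q$, we have $\phi(\omega_{\theta(i)})=\phi(\omega_i)^{-1}$. Hence $a(\mu-\theta\mu)=\phi(\mu)$ for every fundamental weight $\mu$, and we can take $t=K_aX$.
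\end{proof}

The weights fixed by $\theta$ are generated by the $\omega_i$ with $\theta(i)=i$ and the sums $\omega_i+\omega_{\theta(i)}\in Q$. So the condition in (3) says that $\phi$ is trivial on all self-dual weights. In the generic case, $\phi(\lambda)$ is the Frobenius--Schur indicator of a self-dual $V_\lambda$ for the ribbon element $K_\phi X^{-2}$ \cite[Proposition 5.12]{ST}. This gives the following.

\begin{Corollary}
For generic $q$, a ribbon element of $\Ut$ comes from a half-ribbon element if and only if every self-dual irreducible representation has Frobenius--Schur indicator $+1$. \qed
\end{Corollary}

\subsection{Summary by type}

\begin{Corollary}
Assume \eqref{q}, and that $k$ does not have characteristic $2$. Exactly two ribbon elements come from half-ribbon elements in types $A_n$ with $n\equiv3\pmod4$ and $D_n$ with $n$ odd. In all other types only $X^{-2}$ does. The standard ribbon element comes from a half-ribbon element except precisely in the types
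\[
A_n\ (n\equiv1),\qquad B_n\ (n\equiv1,2),\qquad C_n,\qquad D_n\ (n\equiv2),\qquad E_7,
\]
where the congruences are modulo $4$.
\end{Corollary}

\begin{proof}
If $\theta=\id$, or if $P/Q$ has odd order, only $\phi=1$ is allowed. This leaves $A_n$ with $n>1$ odd, and $D_n$ with $n$ odd. There $P/Q$ is cyclic and has one character of order $2$. For $A_n$, its value at the fixed node is $(-1)^{(n+1)/2}$. For $D_n$, it is $1$ at all fixed nodes.

For the second claim, we must decide whether $\langle\omega_i,2\rho^\vee\rangle$ is odd at some fixed node. At the middle node of $A_n$ it is $(n+1)^2/4$. In types $B_n$ and $D_n$ it is even away from the spin nodes, where it is $n(n+1)/2$ and $n(n-1)/2$ respectively; the spin nodes of $D_n$ are fixed only for even $n$. It is $2n-1$ at the first node of $C_n$, and $27$ at the minuscule node of $E_7$. In the remaining types $P/Q$ has odd order, so $\phi_0=1$.
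\end{proof}

\begin{Comment}
Hypothesis \eqref{q} cannot simply be omitted. If $q^{1/N}=1$, then $R=1$ and $C=1$, so $t=1$ produces the standard ribbon element even for $\fsl_2$.
\end{Comment}

\section{Half-ribbon quantizations of classical $r$-matrices}\label{formal}

We return to the setting of Section \ref{EKsec}. The leading term of \eqref{flip} is an obstruction to the existence of a half-twist element. We show that for $U_\hbar(G,r)$ there are no further obstructions.

\subsection{A formula for the half-twist}

\begin{Lemma}\label{mirror}
$J(r_{21})=J(r)_{21}$.
\end{Lemma}

\begin{proof}
Replacing $r$ by $r_{21}$ exchanges $\g_+$ and $\g_-$, and leaves $\fd$, $\Omega^\fd$ and $\pi$ unchanged. So $J(r_{21})=(\pi\otimes\pi)J'_\fd$, where $J'_\fd$ is defined by \eqref{Jdef} with the signs exchanged.

Let $\rev$ reverse the order of the factors in a tensor product. Since $\Omega^\fd$ is symmetric, conjugation by $\rev$ turns the braiding of $(V_1,V_2)$ into that of $(V_2,V_1)$. Since $\Phi(y,x)=\Phi(x,y)^{-1}$, it turns the associativity map of $(V_1,V_2,V_3)$ into the inverse of that of $(V_3,V_2,V_1)$. By Mac Lane's coherence theorem,
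\[
\rev\circ b_{V_1,V_2,V_3,V_4}=b_{V_4,V_3,V_2,V_1}\circ\rev .
\]
The flip $M_+\otimes M_-\to M_-\otimes M_+$ is a map of $\fd$-modules. So applying $\rev$ to \eqref{Jdef} gives
\[
(J_\fd)_{21}\cdot\big((1_-\otimes1_+)\otimes(1_-\otimes1_+)\big)=b(1_-\otimes1_-\otimes1_+\otimes1_+),
\]
which is the equation defining $J'_\fd$.
\end{proof}

A ribbon element of any quantization reduces modulo $\hbar$ to a central grouplike element fixed by the antipode, that is, to a central $z\in G$ with $z^2=1$.

\begin{Theorem}\label{EKthm}
Let $r$ be a quasi-triangular structure on a complex affine algebraic group $G$, and let $z\in G$ be central with $z^2=1$. The following are equivalent.
\begin{enumerate}
\item Some quantization of $(G,r)$ has a half-ribbon element $t$ with $t^{-2}\equiv z\pmod\hbar$.
\item There is $w\in G$ with $\Ad_wr=r_{21}$ and $w^2=z$.
\item $U_\hbar(G,r)$ has a half-ribbon element $t$ with $t^{-2}=ze^{-\hbar c/2}$.
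\end{enumerate}
Given $w$ as in {\rm(2)}, one can take $t=we^{\hbar c/4}$ in {\rm(3)}.
\end{Theorem}

\begin{proof}
Clearly (3) implies (1). Assume (1), and let $w$ be the reduction of $t$ modulo $\hbar$. It is grouplike, so $w\in G$, and $w^2=z^{-1}=z$. Subtract $t\otimes t$ from both sides of \eqref{flip}, divide by $\hbar$ and reduce. The result is $r(w\otimes w)=(w\otimes w)r_{21}$, and its flip is $\Ad_wr=r_{21}$. This proves (2).

Assume (2), and put $t=we^{\hbar c/4}$. We also have $\Ad_{w^{-1}}r=r_{21}$, and $c$ is central. So Lemma \ref{mirror} gives $J^{-1}(t\otimes t)=(t\otimes t)J_{21}^{-1}$. By \eqref{casimir} and \eqref{EKstructure},
\[
\Delta(t)=J^{-1}(t\otimes t)e^{\hbar\Omega/2}J=(t\otimes t)J_{21}^{-1}e^{\hbar\Omega/2}J=(t\otimes t)R.
\]
The element $v=t^{-2}=ze^{-\hbar c/2}$ is central and fixed by the undeformed antipode, so $S(v)=v$. Finally $\Delta(v)=(v\otimes v)J^{-1}e^{-\hbar\Omega}J=(v\otimes v)\cM^{-1}$.
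\end{proof}

\begin{Comment}
Omitting the conditions on squares, the same proof shows that some quantization has a half-twist element if and only if $r$ and $r_{21}$ are conjugate under $G$. For the standard $r$-matrix of $\fsl_2$, an expression of the shape \eqref{introEK} is familiar from the comparison of quantum Weyl groups with the Casimir connection \cite{TL}.
\end{Comment}

\subsection{Which Belavin--Drinfeld structures have a half-twist?}

Let $G$ be simple and simply connected, with $\g=\fn_-\oplus\fh\oplus\fn_+$ and Chevalley generators $e_i,f_i$. Suppose $\Omega\neq0$. We use the invariant form dual to $\Omega$ to identify $\g\otimes\g$ with $\End(\g)$. Then $r_{21}$ is the adjoint $r^*=1-r$.

A Belavin--Drinfeld triple is an isometry $\tau:\Gamma_1\to\Gamma_2$ between sets of simple roots, such that iterating $\tau$ eventually takes each root out of $\Gamma_1$. It defines a nilpotent Lie endomorphism $\tau$ of $\fn_+$, which sends $e_i$ to $e_{\tau(i)}$ for $i\in\Gamma_1$ and kills the other $e_i$. The adjoint $\tau^*$ is the endomorphism of $\fn_-$ defined in the same way by $\tau^{-1}$ and the $f_i$. By \cite{BD}, after an automorphism of $G$ the operator $r$ has the form
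\begin{equation}\label{BDform}
r|_{\fn_+}=(1-\tau)^{-1},\qquad r|_\fh=r_0\in\End(\fh),\qquad r|_{\fn_-}=1-(1-\tau^*)^{-1}.
\end{equation}
For a given triple, the possible $r_0$ form an affine space of dimension $\binom{|I\setminus\Gamma_1|}{2}$.

\begin{Corollary}\label{BDcor}
The structure \eqref{BDform} has a half-ribbon quantization if and only if
\begin{equation}\label{BDsym}
\theta(\Gamma_1)=\Gamma_2,\qquad\theta\tau\theta=\tau^{-1},\qquad\theta r_0\theta=r_0^* .
\end{equation}
\end{Corollary}

\begin{proof}
Let $\dot w_0\in G$ be the Tits lift of $w_0$. It sends $e_i$ to $-f_{\theta(i)}$ and $f_i$ to $-e_{\theta(i)}$, and $\dot w_0^2$ is central of order at most $2$. Therefore $r'=\Ad_{\dot w_0}r_{21}$ has the form \eqref{BDform}, with the data $\tau'=\theta\tau^{-1}\theta$ and $r_0'=\theta r_0^*\theta$. If \eqref{BDsym} holds, then $r'=r$, and Theorem \ref{EKthm} applies with $w=\dot w_0$.

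Conversely, if there is a half-ribbon quantization, then $\Ad_xr=r'$ for some $x\in G$. For both $r$ and $r'$, the generalized eigenspace for the eigenvalue $1$ lies between $\fn_+$ and $\fh\oplus\fn_+$, so its set of nilpotent elements is $\fn_+$. Thus $x$ normalizes $\fn_+$. Using the eigenvalue $0$, it normalizes $\fn_-$ as well. So $x$ lies in the maximal torus. It then fixes $\fh$ and rescales each $e_i$, which forces $r_0'=r_0$ and the equality of the two triples.
\end{proof}

Here are three cases.

$\bullet$ The standard structure has $\Gamma_1=\emptyset$ and $r_0=1/2$, so it satisfies \eqref{BDsym}. This is the formal counterpart of Theorem \ref{X}.

$\bullet$ The Cremmer--Gervais triple for $\fsl_n$ is $\tau(i)=i+1$ for $1\leq i\leq n-2$. It satisfies the first two conditions. The third follows because $r_0$ is determined by the triple. So these structures have half-ribbon quantizations for all $n$.

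$\bullet$ If $w_0=-1$, then \eqref{BDsym} gives $\Gamma_1=\Gamma_2$, hence $\Gamma_1=\emptyset$, and $r_0=1/2$. So in these types only the standard structure has a half-ribbon quantization, among those with $\Omega\neq0$.

\section{Finite dimensional half-ribbon Hopf algebras}\label{finite}

In this section $(\Hopf,R)$ is finite dimensional over an arbitrary field $k$.

\begin{Theorem}\label{fdthm}
If $(\Hopf,R)$ is factorizable, the following are equivalent.
\begin{enumerate}
\item $\Hopf$ has a half-twist element.
\item $\Hopf$ has a half-ribbon element.
\item $\Hopf$ is commutative and $R=R_{21}$.
\end{enumerate}
The half-ribbon element is then unique. Over $\bc$, these are exactly the algebras of functions on abelian groups of odd order, with $R$ a nondegenerate symmetric bicharacter.
\end{Theorem}

The proof takes three subsections. We first show that a half-twist element makes $R$ a nondegenerate tensor. Comparing $R$ with $R_{21}^{-1}$ then gives an automorphism $\psi$, which we show is an involution. Factorizability says, roughly, that $\psi$ has no fixed points. The last step is an analogue of the classical fact that an involutive automorphism of a finite group with no nontrivial fixed points is inversion.

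\subsection{The $R$-matrix is nondegenerate}

\begin{Proposition}\label{nondeg}
If $\Hopf$ is minimal and has a half-twist element $t$, then $\Hopf_+=\Hopf_-=\Hopf$.
\end{Proposition}

\begin{proof}
By \eqref{flip}, $t^{-1}\Hopf_+t=\Hopf_-$. Consider the subalgebra
\[
B=\{\alpha\in\Hopf^*:\alpha(xy)=\alpha(x)\varepsilon(y)\text{ for all }x\in\Hopf,\ y\in\Hopf_-\}.
\]
By Theorem \ref{facts}\eqref{NZ}, $\dim B=\dim\Hopf/\dim\Hopf_-$. Since $\Hopf=\Hopf_+\Hopf_-$, restriction embeds $B$ in $\Hopf_+^*$. It is stable under the translations $\alpha\mapsto\alpha(x\,\cdot\,)$ for $x\in\Hopf_+$. In the Hopf algebra $\Hopf_+^*$, this says that $\Delta(B)\subset\Hopf_+^*\otimes B$.

Evaluation at $t$ is an algebra map $B\to k$. Indeed $\varepsilon(t)=1$, and because $R\in\Hopf\otimes\Hopf_-$,
\[
(\alpha\beta)(t)=\alpha(tR^1)\beta(tR^2)=\alpha(tR^1)\beta(t)\varepsilon(R^2)=\alpha(t)\beta(t).
\]
Its kernel $B'$ is stable under the same translations, since for $x\in\Hopf_+$ we have $\alpha(xt)=\alpha(t\cdot t^{-1}xt)=\varepsilon(x)\alpha(t)$. By Theorem \ref{facts}\eqref{Sk}, $B'=0$. So $\dim B=1$ and $\Hopf_-=\Hopf$. Then $\Hopf_+=\Hopf$ too.
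\end{proof}

Suppose now that $\Hopf_+=\Hopf_-=\Hopf$. Then $f(\alpha)=(\alpha\otimes\id)R$ is a bijection $\Hopf^*\to\Hopf$ which preserves products and reverses coproducts. The same is true of the map $f'$ defined by $R_{21}^{-1}=(\id\otimes S)R_{21}$. So $\psi=f'f^{-1}$ is a Hopf algebra automorphism of $\Hopf$, and
\begin{equation}\label{psi}
(\id\otimes\psi)R=R_{21}^{-1},\qquad R_{21}=(\id\otimes S^{-1}\psi)R .
\end{equation}
Flipping the second equation and substituting it back gives $R=(S^{-1}\psi\otimes S^{-1}\psi)R$. Hence $(\psi\otimes\psi)R=R$.

\begin{Lemma}\label{involution}
If $\Hopf$ is factorizable and has a half-twist element $t$, then $\psi^2=\id$.
\end{Lemma}

\begin{proof}
Let $g$ be a grouplike element fixed by $\psi$. Then $\alpha=f^{-1}(g)$ is an algebra map $\Hopf\to k$, so by \eqref{psi}
\[
(\alpha\otimes\id)\cM=S^{-1}\psi(g)\,g=1=(\varepsilon\otimes\id)\cM .
\]
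By factorizability $\alpha=\varepsilon$, and $g=1$. Therefore $h\mapsto\psi(h)^{-1}h$ is injective on the finite group of grouplike elements, and so it is surjective.

Since $\psi$ preserves $R$, the element $\psi(t)$ is a half-twist element. By Lemma \ref{basic} and the above, $\psi(t)=\psi(h)^{-1}ht$ for some grouplike $h$. Replacing $t$ by $ht$, we may assume $\psi(t)=t$. Then $\psi$ commutes with conjugation by $t$. By \eqref{flip}, conjugation by $t\otimes t$ exchanges $R$ and $R_{21}$. So the first equation of \eqref{psi} gives $(\id\otimes\psi)R_{21}=R^{-1}$, and
\[
(\id\otimes\psi^2)R=(\id\otimes\psi)(R_{21}^{-1})=R .
\]
As $\Hopf_-=\Hopf$, this proves the lemma.
\end{proof}

\subsection{The involution is the antipode}

\begin{Proposition}\label{antipode}
Suppose that $\Hopf$ is factorizable, that $\Hopf_+=\Hopf_-=\Hopf$, and that $\psi^2=\id$. Then $\psi=S$.
\end{Proposition}

\begin{proof}
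Regard $\Hopf^*$ and $\Hopf$ as subalgebras of the matrix algebra $\cE=\End_k(\Hopf^*)$, as in Theorem \ref{facts}\eqref{Heis}. We will factor $\cE$ in a second way into two copies of $\Hopf$, and find an element of $\cE$ which implements $\psi$ on both. Its square must then be a scalar.

Define injective algebra maps $i,j:\Hopf\to\cE$ by
\[
i(x)=f^{-1}(x)\in\Hopf^*,\qquad j(x)=u^{-1}\,i(x)\,u .
\]
Put $W=(\id\otimes i)R$ and $W'=(\id\otimes j)R$, which are invertible elements of $\Hopf\otimes\cE$. Then $(\Delta\otimes\id)W=W_{13}W_{23}$, and likewise for $W'$. If $e_n$ and $e^n$ are dual bases of $\Hopf$ and $\Hopf^*$, then $W=\sum e_n\otimes e^n$. The relation $x\alpha=(x_1\cdot\alpha)x_2$ in $\cE$ therefore reads
\begin{equation}\label{heis}
(1\otimes x)W=W\Delta(x)\qquad(x\in\Hopf).
\end{equation}
Taking $x=u^{-1}$ gives
\begin{equation}\label{Wprime}
W'=W\Delta(u^{-1})(1\otimes u)=W\cM(u^{-1}\otimes1).
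\end{equation}

\emph{Step 1: The map $x\otimes y\mapsto i(x)j(y)$ is a bijection $\Hopf\otimes\Hopf\to\cE$.}
Its image contains the second legs of $W^{-1}W'=\cM(u^{-1}\otimes1)$. By factorizability these span $\Hopf\subset\cE$. The image is stable under left multiplication by $i(\Hopf)=\Hopf^*$, so it contains $\Hopf^*\Hopf=\cE$. The two spaces have the same dimension.

\emph{Step 2: An exchange relation.}
We compute in $\Hopf\otimes\Hopf\otimes\cE$, and write $u_{[2]}=1\otimes u\otimes1$. The axioms give $(\id\otimes\Delta)\cM=R_{21}\cM_{13}R_{12}$, so \eqref{heis} gives $\cM_{23}W_{13}=W_{13}R_{12}\cM_{23}R_{21}$. Hence
\begin{align}
W'_{23}W_{13}&=W_{23}\cM_{23}W_{13}\,u_{[2]}^{-1}\label{x1}\\
&=W_{23}W_{13}R_{12}\cM_{23}R_{21}\,u_{[2]}^{-1}\notag\\
&=R_{12}W_{13}W_{23}\cM_{23}R_{21}\,u_{[2]}^{-1}\label{x2}\\
&=R_{12}W_{13}W'_{23}R'_{12},\label{x3}
\end{align}
where
\[
R'=(\id\otimes S^2)R_{21}=(S^{-2}\otimes\id)R_{21}=(\id\otimes S\psi)R.
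\]
Here \eqref{x1} uses \eqref{Wprime}, \eqref{x2} uses $W_{23}W_{13}=(\Delta^{op}\otimes\id)W$, and \eqref{x3} uses \eqref{Wprime} and $uxu^{-1}=S^2(x)$.

Apply the functional $f^{-1}(x)$ to the first factor of this identity, and then separately to the second factor. Recall that $f$ reverses coproducts, and that $(\id\otimes\alpha)R=S^{-1}\psi f(\alpha)$ by \eqref{psi}. We obtain two identities in $\Hopf\otimes\cE$:
\begin{align}
R^1\otimes j(R^2)\,i(x)&=x_3\,R^1\,S\psi(x_1)\otimes i(x_2)\,j(R^2),\label{E1}\\
R^1\otimes j(x)\,i(R^2)&=S^{-1}\psi(x_3)\,R^1\,S^{-2}(x_1)\otimes i(R^2)\,j(x_2).\label{E2}
\end{align}

\emph{Step 3: An element implementing $\psi$.}
By \eqref{psi} and $\psi^2=\id$, we have $(S^{-1}\otimes\id)R=(\id\otimes S)R=(\id\otimes S^2\psi)R_{21}$. So we can define
\[
\xi=i(S^{-1}R^1)\,j(R^2)=i(R^2)\,j(S^2\psi R^1).
\]
Apply $y\otimes e\mapsto i(S^{-1}y)\,e$ to \eqref{E1}, and $y\otimes e\mapsto e\,j(S^2\psi y)$ to \eqref{E2}. The antipode axioms give
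\begin{align*}
\xi\, i(x)&=i\big(\psi(x_1)\,S^{-1}(R^1)\,S^{-1}(x_3)\,x_2\big)\,j(R^2)=i(\psi x)\,\xi,\\
j(x)\,\xi&=i(R^2)\,j\big(x_2\,S(x_3)\,S^2\psi(R^1)\,\psi(x_1)\big)=\xi\, j(\psi x).
\end{align*}
Since $\psi^2=\id$, the element $\xi^2$ commutes with $i(\Hopf)$ and $j(\Hopf)$. By Step 1 it is central in $\cE$, so it is a scalar $\kappa$.

\emph{Step 4: Computing the square.}
Let $\tilde R$ be a second copy of $R$. By Step 3,
\[
\xi^2=i(\psi S^{-1}R^1)\,\xi\,j(R^2)=i\big(\psi S^{-1}(R^1)\,S^{-1}(\tilde R^1)\big)\,j(\tilde R^2R^2).
\]
Put $p(y)=\psi S^{-1}(y_2)\,S^{-1}(y_1)$. Since $\tilde R^1\otimes R^1\otimes\tilde R^2R^2=(\Delta\otimes\id)R$, the right side is $i(p(R^1))\,j(R^2)$. By the injectivity in Step 1,
\[
(p\otimes\id)R=\kappa\,(1\otimes1).
\]
Since $(\varepsilon\otimes\id)R=1$ and $\Hopf_+=\Hopf$, this means $p(y)=\kappa\,\varepsilon(y)1$ for all $y$. Taking $y=1$ shows $\kappa=1$. Taking $y=S(x)$ gives $\psi(x_1)x_2=\varepsilon(x)1$. So $\psi$ is the convolution inverse of the identity map, which is $S$.
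\end{proof}

\begin{Comment}
Steps 1 and 2 are modeled on Alekseev's identification of the handle algebra of combinatorial Chern--Simons theory with the Heisenberg double \cite{A}.
\end{Comment}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem \ref{fdthm}]
Certainly (2) implies (1). Assume (1). By Proposition \ref{nondeg}, Lemma \ref{involution} and Proposition \ref{antipode}, $\psi=S$. So the anti-automorphism $S$ is also an automorphism, and $\Hopf$ is commutative. By \eqref{psi}, $R_{21}=R$. This is (3).

Assume (3). A commutative quasi-triangular Hopf algebra is cocommutative. So $\Hopf=\cO(A)$ for a finite commutative group scheme $A$, and $R$ is a symmetric bicharacter. On points of $A$, with values in any commutative $k$-algebra, we have $\cM(x,y)=R(2x,y)$. By factorizability $2x=0$ implies $x=0$. As $A$ is finite, doubling is an automorphism of $A$. Define
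\[
t(x)=R(x,x/2).
\]
Then $t(x+y)=t(x)t(y)R(x,y)$, so $t$ is a half-twist element. The element $t^{-2}=u$ is central and fixed by $S$, so it is a ribbon element. This proves (2).

If $gt$ is another half-ribbon element, then $g^2$ is a ratio of ribbon elements, so $g^4=1$. Thus the character $g$ is trivial on $4A=A$, which proves uniqueness. Over $\bc$, the scheme $A$ is an ordinary finite group. The bicharacter $R(2x,y)$ is then nondegenerate exactly when $R$ is nondegenerate and $|A|$ is odd.
\end{proof}

\begin{Corollary}
The Drinfeld double of a finite dimensional Hopf algebra $H\neq k$, with its canonical $R$-matrix, has no half-twist element. Neither does a factorizable small quantum group $u_q(\g)$, nor any Drinfeld twist of one.
\end{Corollary}

\begin{proof}
The double is factorizable and has $\Hopf_+\neq\Hopf$, so Proposition \ref{nondeg} applies. A small quantum group is not commutative, and twisting preserves both the product and factorizability.
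\end{proof}

In particular there are ribbon Hopf algebras, such as the double of any nontrivial finite group, which do not become half-ribbon after any change of ribbon element. Their existence is one part of \cite[Question 1]{ST}.

\subsection{Adjoining a half-twist}

Without factorizability there are many examples. They come from adjoining $t$ formally, in the way that quantum Weyl group elements are adjoined to $U_q(\g)$ in \cite{KR,LS}.

\begin{Proposition}\label{adjoin}
Let $(\Hopf,R,v)$ be a finite dimensional ribbon Hopf algebra. Let $\omega$ be an involutive algebra automorphism which reverses the coproduct, fixes $v$, and satisfies $(\omega\otimes\omega)R=R_{21}$. Then the rules
\[
xt=t\,\omega(x),\qquad t^2=v^{-1},\qquad\Delta(t)=(t\otimes t)R
\]
make $\Hopf\oplus t\Hopf$ a Hopf algebra with $R$-matrix $R$ and half-ribbon element $t$.
\end{Proposition}

\begin{proof}
The first two rules define a crossed product algebra, since $\omega^2=\id$ and $v$ is central and fixed by $\omega$. They are respected by $\Delta$, because
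\begin{gather*}
\Delta(x)(t\otimes t)R=(t\otimes t)\Delta^{op}(\omega x)R=(t\otimes t)R\,\Delta(\omega x),\\
\big((t\otimes t)R\big)^2=(t^2\otimes t^2)\cM=\Delta(v^{-1}).
\end{gather*}
Coassociativity on $t$ is the Yang--Baxter equation, and $\varepsilon(t)=1$ defines a counit. We have
\[
S(R^1)\,S(u)^{-1}R^2=S(R^1)S^2(R^2)\,S(u)^{-1}=1.
\]
So $S(tx)=S(x)S(u)^{-1}t^{-1}$ extends $S$ to a left convolution inverse of the identity, which in finite dimensions is an antipode. Finally $R\Delta(t)=(t\otimes t)R_{21}R=\Delta^{op}(t)R$, and $v$ is still central.
\end{proof}

\begin{Corollary}
Every ribbon Hopf algebra of finite dimension $n$ is a Hopf subalgebra of a half-ribbon Hopf algebra of dimension $2n^2$.
\end{Corollary}

\begin{proof}
Apply Proposition \ref{adjoin} to the tensor product of $(\Hopf,R,v)$ and $(\Hopf^{cop},R_{21},v)$, with $\omega$ the exchange of the two factors.
\end{proof}

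\section{Questions}

The results above do not decide the existence of a half-ribbon element for every ribbon Hopf algebra. Two of the remaining cases seem within reach.

\begin{Question}
Which finite dimensional minimal Hopf algebras have a half-twist element?
\end{Question}

Proposition \ref{nondeg} still applies, so $\psi$ is defined. However, both Lemma \ref{involution} and Proposition \ref{antipode} use factorizability. At the other extreme are the minimal triangular Hopf algebras, for which $\psi=\id$.

\begin{Question}
Is there a formula for the half-ribbon elements of Corollary \ref{BDcor} which makes sense at numerical values of $q$?
\end{Question}

Our construction is formal in $\hbar$, and the simplicity of \eqref{introEK} is paid for by a coproduct that involves an associator. A formula in terms of $X$ and an explicit twist of $U_q(\g)$ might allow Theorem \ref{DJthm} to be extended to all Belavin--Drinfeld data.

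\begin{thebibliography}{LeS}

\bibitem[A]{A} A. Yu. Alekseev, \emph{Integrability in the Hamiltonian Chern--Simons theory}, St. Petersburg Math. J. 6 (1995).

\bibitem[AV]{AV} A. Appel and B. Vlaar, \emph{Universal K-matrices for quantum Kac--Moody algebras}, arXiv:2007.09218.

\bibitem[BD]{BD} A. A. Belavin and V. G. Drinfeld, \emph{Triangle equations and simple Lie algebras}, Soviet Sci. Rev. Sect. C 4 (1984), 93--165.

\bibitem[CP]{CP} V. Chari and A. Pressley, \emph{A Guide to Quantum Groups}, Cambridge University Press, 1994.

\bibitem[DL]{DL} C. De Concini and V. Lyubashenko, \emph{Quantum function algebra at roots of 1}, Adv. Math. 108 (1994), 205--262.

\bibitem[D]{D} V. G. Drinfeld, \emph{On quasitriangular quasi-Hopf algebras and on a group that is closely connected with $\mathrm{Gal}(\overline{\mathbb{Q}}/\mathbb{Q})$}, Leningrad Math. J. 2 (1991), 829--860.

\bibitem[E]{E} B. Enriquez, \emph{Half-balanced braided monoidal categories and Teichm\"uller groupoids in genus zero}, arXiv:1009.2652.

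\bibitem[EK]{EK} P. Etingof and D. Kazhdan, \emph{Quantization of Lie bialgebras, I}, Selecta Math. 2 (1996), 1--41; arXiv:q-alg/9506005.

\bibitem[H]{H} B. Ha\"ioun, \emph{Relating stated skein algebras and internal skein algebras}, arXiv:2104.13848.

\bibitem[J]{Jo} A. Joseph, \emph{Quantum Groups and Their Primitive Ideals}, Springer, 1995.

\bibitem[KR]{KR} A. N. Kirillov and N. Reshetikhin, \emph{$q$-Weyl group and a multiplicative formula for universal $R$-matrices}, Comm. Math. Phys. 134 (1990), 421--431.

\bibitem[LeS]{LeS} T. T. Q. L\^e and A. S. Sikora, \emph{Stated $SL(n)$-skein modules and algebras}, arXiv:2201.00045.

\bibitem[LS]{LS} S. Z. Levendorskii and Ya. S. Soibelman, \emph{Some applications of the quantum Weyl groups}, J. Geom. Phys. 7 (1990), 241--254.

\bibitem[L1]{L90} G. Lusztig, \emph{Quantum groups at roots of 1}, Geom. Dedicata 35 (1990), 89--113.

\bibitem[L2]{L} G. Lusztig, \emph{Introduction to Quantum Groups}, Birkh\"auser, 1993.

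\bibitem[M]{M} S. Montgomery, \emph{Hopf Algebras and Their Actions on Rings}, CBMS Regional Conf. Ser. Math. 82, Amer. Math. Soc., 1993.

\bibitem[R]{Ra} D. E. Radford, \emph{Minimal quasitriangular Hopf algebras}, J. Algebra 157 (1993), 285--315.

\bibitem[Sk]{Sk} S. Skryabin, \emph{Projectivity and freeness over comodule algebras}, Trans. Amer. Math. Soc. 359 (2007), 2597--2623; arXiv:math/0610657.

\bibitem[ST]{ST} N. Snyder and P. Tingley, \emph{The half-twist for $U_q(\g)$ representations}, Algebra Number Theory 3 (2009), 809--834; arXiv:0810.0084.

\bibitem[T]{Ti} P. Tingley, \emph{A half-twist type formula for the R-matrix of a symmetrizable Kac--Moody algebra}, arXiv:0810.0088.

\bibitem[TL]{TL} V. Toledano Laredo, \emph{Quasi-Coxeter algebras, Dynkin diagram cohomology and quantum Weyl groups}, arXiv:math/0506529.

\end{thebibliography}

\end{document}
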